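# Global Observability of Inertial Navigation Using an Uncalibrated IMU and an Arbitrary Aiding Sensor

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines what can be estimated by fusing an Inertial Measurement Unit (IMU) with an arbitrary aiding sensor. The IMU has unknown biases, scale factors, misalignments and g-sensitivity. The sensor is any smooth function that depends on position or velocity. It may be scalar, and its model may be unknown. We prove that, when the motion vibrates along all six axes, two explanations of the same data differ only by a change of reference frames and of the unit of length. For polynomial motions and algebraic pose sensors, we give a necessary and sufficient test that consists of one linear equation. A single explicit maneuver then identifies both biases and the measurement delay for every algebraic position sensor. The linearized system has no further unobservable directions. Consequently, for an open and dense set of motions, a least-squares observer recovers the state globally, up to the symmetries of the sensor, with an error linear in the noise. In particular, two ranges, one range and a magnetometer, or one bearing suffice for full navigation and calibration.

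## 1 Introduction

### 1.1 Motivation

An inertial navigation system drifts unless it is aided by another sensor. Before designing an observer, one must know whether that sensor determines the position, velocity, attitude and IMU errors. A symmetry of the sensor, such as a rotation about the vertical through a range beacon, clearly hides part of the state. The converse has been checked one sensor at a time, usually locally, and the computation must be repeated whenever a calibration parameter is added. In this paper, we prove the converse globally and for all sensors at once.

### 1.2 Prior Works

Berkane, Tayebi and de Marco (2021), whose work is our starting point, propose a semi-global observer for position information of the form $y=C_p(t)p$. They use a magnetometer, estimate the gyro bias only, and analyze the observability of the translational subsystem. With fixed anchors, their condition requires four ranges, or three ranges and an altimeter. They leave the single-range case aside. Almost global observers are now available for a bias-free IMU (van Goor et al., 2025); see Berkane (2026) for a recent account.

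The observability of the biased system has been studied for particular sensors. For GPS aiding, linearized conditions are given by Goshen-Meskin and Bar-Itzhack (1992) and Hong et al. (2005), and global sufficient conditions by Tang et al. (2009). Cameras and geometric features are treated by Jones and Soatto (2011), Kelly and Sukhatme (2011) and Yang and Huang (2019). Yang et al. (2023) add the IMU intrinsic parameters to the linearized visual-inertial analysis. Hernandez et al. (2015) show that drifting biases create an ambiguity whose size decreases with the excitation. Kelly (2026) studies the local identifiability of a measurement delay. The link between unobservable directions and continuous symmetries is developed by Martinelli (2011).

We use several ideas from other areas. Brockett (1972) characterized observability for invariant systems on groups, a class that the biased system does not belong to. Sussmann (1979) showed that generic inputs are universal for a given analytic system. The separation of vector fields by an irregular input is an elementary form of the true roughness argument of Hairer and Pillai (2013) and Friz and Shekhar (2013). Our treatment of polynomial motions is a real version of differential Galois theory (van der Put and Singer, 2003), combined with Goursat's lemma as in Kolchin (1968).

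### 1.3 Contributions and Paper Organization

The contributions are the following.

1. For every smooth aiding sensor and every rough motion, we find all states, calibrations, drifting biases and sensor models that explain the same data (Theorem 1).
2. For polynomial motions, we give an exact test for a similar property to hold for all algebraic pose sensors (Theorem 2). A maneuver of degree two passes the test (Corollary 1).
3. We deduce that, once the symmetries are removed, the uniform observability needed by a global observer holds for an open and dense set of motions (Theorem 3).

To our knowledge, these are the first global observability results for the biased system that are not tied to a particular sensor model.

Section 2 contains preliminaries, and Section 3 formulates the problem. Section 4 states the results and applies them to common sensors. Section 5 concludes the paper. The proofs are in the appendices.

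## 2 Preliminaries

We write $e_i$ for the canonical basis vectors and $[x]_\times y=x\times y$. Smooth means $C^\infty$. The matrix group $\mathcal G=\mathbb{SE}_2(3)$ consists of the triples $(R,v,p)\in\mathbb{SO}(3)\times\mathbb R^3\times\mathbb R^3$, with product $(RR',v+Rv',p+Rp')$. Its Lie algebra is $\mathfrak g=\mathfrak{so}(3)\ltimes\mathfrak r$, where the translations $\mathfrak r=\mathbb R^3\otimes\mathbb R^2$ form the radical. For an invertible $2\times2$ matrix $B$, the map $\phi_B(R,[v\ p])=(R,[v\ p]B)$ is an automorphism of $\mathcal G$.

Only scalar matrices commute with every $[x]_\times$, the automorphisms of $\mathfrak{so}(3)$ are rotations, and Levi subalgebras are conjugate. This gives two standard facts.

- **(F1)** The rotation-invariant subspaces of $\mathfrak r$ are the spaces $\mathbb R^3\otimes L$ with $L\subset\mathbb R^2$. Every nonzero ideal of $\mathfrak g$ contains one with $L\neq0$.
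- **(F2)** Every automorphism of $\mathfrak g$ is induced by a map $x\mapsto\gamma_0\phi_B(x)\gamma_0^{-1}$ with $\gamma_0\in\mathcal G$. Every derivation is the derivative of a curve of such automorphisms through the identity.

We identify $\mathfrak{se}(3)$ with the pairs $\xi=(\xi_\omega,\xi_a)\in\mathbb R^6$, with bracket
$$[\xi,\eta]=(\xi_\omega\times\eta_\omega,\ \xi_\omega\times\eta_a-\eta_\omega\times\xi_a).$$

A function is called *algebraic* if it is analytic on a connected open set and has a semialgebraic graph. Ranges, bearings, pinhole projections and polynomial maps are algebraic, and so are their derivatives. We use the following results (Bochnak et al., 1998, Chapter 2). Polynomial images and connected components of semialgebraic sets are semialgebraic. A semialgebraic set has the same dimension as its Zariski closure. A semialgebraic function of one variable satisfies a nonzero polynomial equation.

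## 3 Problem Formulation

The state $X=(R,v,p)\in\mathcal G$ obeys
$$\dot p=v,\qquad \dot v=ge_3+Ra,\qquad \dot R=R[\omega]_\times ,\tag{1}$$
where $g>0$, and $u=(\omega,a)$ collects the angular velocity and the specific force. The measurements are
$$u^y=Su+b(t),\qquad S=\begin{bmatrix}S_\omega&S_g\\0&S_a\end{bmatrix},\qquad y=h(t,X).\tag{2}$$
The constant invertible matrix $S$ contains the scale factors, misalignments and g-sensitivity. The bias $b$ is any smooth function of time. The sensor $h$ is smooth on an open set containing the trajectory, with values in $\mathbb R^m$, $m\ge1$. It is a *pose sensor* if it depends only on $(t,R,p)$, and a *position sensor* if it depends only on $(t,p)$.

A *configuration* is a quadruple $z=(X(0),S,b,h)$. Given a continuous IMU signal $u^y$ on $[0,T]$, it determines a trajectory and an output. Unknown lever arms, anchors, landmarks and maps are all part of $h$.

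Some configurations can never be told apart. A *change of frame* is a map
$$\Gamma_t(R,v,p)=(ERQ,\ \lambda Ev+\dot q(t),\ \lambda Ep+q(t)),\qquad \ddot q=g(I_3-\lambda E)e_3,\tag{3}$$
with constant $E,Q\in\mathbb{SO}(3)$ and $\lambda\neq0$. It sends a solution of (1) with input $u$ to a solution with input $\Lambda u$, where $\Lambda=\mathrm{blockdiag}(Q^\top,\lambda Q^\top)$. We call $z'$ *equivalent* to $z$ if, for some change of frame,
$$X'(0)=\Gamma_0X(0),\qquad S'=S\Lambda^{-1},\qquad b'=b,\qquad h'(t,\Gamma_tX)=h(t,X),\tag{4}$$
where the last identity holds near $(0,X(0))$. Equivalent configurations with analytic sensors give the same output for every IMU signal.

A *variation* $(\delta X(0),\delta S,\delta b,\delta h)$ produces an output $\delta y$ through the linearization of (1)-(2). It is *trivial* if it satisfies the linearization of (4) at the identity change of frame.

Our objective is to prove that equivalence is the only source of ambiguity. Some excitation is necessary, since a vehicle at rest cannot find its heading from its position.

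**Assumption 1 (Rough motion).** For a dense set of times $s\in[0,T]$, no $c\in\mathbb R^6\setminus\{0\}$ satisfies $c^\top(u^y(t)-u^y(s))=O(|t-s|)$ as $t\to s$.

This property holds for $u^y$ if and only if it holds for $u$. It involves neither the sensor nor the amplitude of the motion, and it is typical of random vibration.

**Lemma 1.** *Let $u=u_0+\epsilon W$, where $u_0$ has Lipschitz paths, $\epsilon>0$, and $W$ is a standard Brownian motion in $\mathbb R^6$. Then Assumption 1 holds with probability one.*

*Proof.* Fix a rational $s<T$. The vectors $\zeta_k=2^{k/2}(W(s+2^{1-k})-W(s+2^{-k}))$ are independent standard Gaussians, so they are almost surely dense in $\mathbb R^6$. The bound in Assumption 1 would give $c^\top\zeta_k\to0$, and hence $c=0$. ∎

**Assumption 2 (Aiding).** The derivative $\partial_{(v,p)}h(t,X(t))$ is nonzero for a dense set of times.

Under Assumption 1, this holds for every analytic sensor with a connected domain, unless the sensor depends only on $(t,R)$; see Step 4 of Appendix A.

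We also consider *polynomial motions*, for which $\omega$ and $a$ are polynomials in $t$. Define $\nabla n=\dot n+\omega\times n$, so that $\frac{d}{dt}(Rn)=R\nabla n$.

**Assumption 3 (Polynomial excitation).** The motion is polynomial, and the equation
$$\dot n+\omega\times n=(c_0+c_1t)\,a\tag{5}$$
in the unknowns $n\in\mathbb R[t]^3$ and $c_0,c_1\in\mathbb R$ has only the zero solution.

Since $\frac{d}{dt}\|n\|^2=2n^\top\nabla n$, every nonconstant polynomial $n$ satisfies
$$\deg n\le\deg\nabla n+1.\tag{6}$$
It is therefore enough to consider $\deg n\le\deg a+2$ in (5), and Assumption 3 is a rank condition on a finite matrix.

## 4 Main Results

### 4.1 Arbitrary Smooth Sensors

**Theorem 1.** *Let Assumptions 1 and 2 hold for a configuration $z$ on an interval $[0,T]$ of any positive length.*

*(i) Let $z'$ be any configuration that gives the same output for the same IMU signal. Then there is a change of frame such that*
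$$X'(t)=\Gamma_tX(t),\qquad S'=S\Lambda^{-1},\qquad b'(t)=b(t),\qquad t\in[0,T].$$
*Moreover, $h'(t,\Gamma_tX)-h(t,X)$ vanishes with all its derivatives along the trajectory. If $h$ and $h'$ are analytic, then $z'$ is equivalent to $z$.*

*(ii) Every variation with $\delta y=0$ satisfies the linearization of these conclusions. If $h$ and $\delta h$ are analytic, the variation is trivial.*

*Proof.* See Appendix A. ∎

The two configurations need not be close, and their sensors need not be related. One scalar signal from an unknown sensor therefore determines the six drifting biases. It also determines the calibration and the trajectory up to a change of frame. This is consistent with Hernandez et al. (2015), because a rough signal has unbounded rates of change.

The proof gives $S'=S\Lambda^{-1}$, $b'=b$ and $R'=ERQ$ even if $ge_3$ is replaced by an unknown smooth field depending on $(t,p)$. These three conclusions thus hold on the rotating Earth as well, when the equations are written in an inertial frame.

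### 4.2 An Exact Test for Polynomial Motions

The next result concerns smooth motions and makes no reference to an IMU error model.

**Theorem 2.** *Let a motion $X$ satisfy Assumption 3, and let $h$ be an algebraic pose sensor with $\partial_ph\not\equiv0$.*

*(i) Suppose that a polynomial motion $X'$ and an algebraic pose sensor $h'$ give the same output on some open interval. Then there are a change of frame and a polynomial lever arm $r(t)$ such that*
$$R'=ERQ,\qquad p'=\lambda E(p+Rr)+q,\qquad \omega'=Q^\top\omega,\qquad a'=\lambda Q^\top(a+\nabla^2r).\tag{7}$$
*Near the trajectory on this interval, one has the identity*
$$h'\big(t,ERQ,\lambda E(p+Rr(t))+q(t)\big)=h(t,R,p).\tag{8}$$
*If both sensors are position sensors, then $r=0$.*

*(ii) Let $h$ and $\delta h$ be algebraic position sensors. Suppose that $\delta h$, an initial variation and polynomial variations $\delta\omega,\delta a$ give $\delta y=0$ on an open interval. Then there are a polynomial $n$ and constants $\theta\in\mathbb R^3$, $\mu\in\mathbb R$ such that*
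$$\delta R=[\theta]_\times R+R[n]_\times,\quad \delta p=\theta\times p+\mu p+\delta q,\quad \delta\omega=\nabla n,\quad \delta a=\mu a-n\times a,\tag{9}$$
*where $\delta\ddot q=-g(\theta\times e_3+\mu e_3)$. Moreover, $\partial_ph\,(\theta\times p+\mu p+\delta q)+\delta h=0$ near the trajectory.*

*(iii) Conversely, if a polynomial motion violates Assumption 3, then the conclusion of (i) fails for some admissible $h$, $h'$ and $X'$.*

*Proof.* See Appendix B. ∎

For position sensors, part (i) gives $u'=\Lambda u$. With constant biases, this determines $b$, and $S$ up to $\Lambda$, whenever $1,u_1,\dots,u_6$ are linearly independent. Much less excitation is needed in the classical fifteen-state model.

**Corollary 1.** *Let $S=I_6$, let $b$ be constant, and let $y(t)=h(t,p(t-\tau))$, where $h$ is an algebraic position sensor with $\partial_ph\not\equiv0$. Suppose that the motion satisfies Assumption 3 over all times involved, that the coefficients of $\omega$ span $\mathbb R^3$, and that $a$ is not constant.*

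*Then every configuration of this type with the same output has the same biases and the same delay. It differs from the true one by a change of frame with $Q=I_3$ and $\lambda=1$. When the delay is known to be zero, every variation with $\delta S=0$, constant $\delta b$, algebraic $\delta h(t,p)$ and $\delta y=0$ is trivial.*

*The hypotheses on the motion hold for*
$$\omega(t)=(k_1,\ k_2t,\ k_3t^2),\qquad a(t)=-(f_0+f_1t)e_3,\qquad k_1k_2k_3f_1\neq0,\tag{10}$$
*and for almost every polynomial motion of degree at most $d$, for each $d\ge2$.*

*Proof.* See Appendix C. ∎

The specific force in (10) is directed along one body axis, as for a multirotor. The same maneuver works for every algebraic position sensor and for any duration.

### 4.3 Observer Design and Error Bound

Consider now a family of configurations parametrized analytically by a finite-dimensional Riemannian manifold $\mathcal M$. Its sensors are analytic on connected domains and satisfy $\partial_{(v,p)}h\not\equiv0$. We suppose that the symmetries have been removed: distinct points of $\mathcal M$ are not equivalent, and no nonzero tangent vector is a trivial variation.

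Let $\mathcal Z\subset\mathcal M$ be any compact set, however large. Let $\mathcal U$ be the set of continuous IMU signals on $[0,T]$ for which all trajectories from $\mathcal Z$ stay in the domains of their sensors. We give $\mathcal U$ the $L^1$ norm and denote the output by $y_z(u^y)$.

A pair $(u^y,z)\in\mathcal U\times\mathcal Z$ is *informative* if no other point of $\mathcal Z$ gives the same output and $\partial_zy_z(u^y)$ is injective. The second condition says that the observability Gramian is positive definite.

Let $\|\cdot\|_N$ be the root mean square over $N$ equally spaced times in $[0,T]$. From the noisy data $\tilde u=u^y+d_u$ and $\tilde y=y+d_y$, we compute
$$\hat z\in\operatorname*{argmin}_{z'\in\mathcal Z}\ \|y_{z'}(\tilde u)-\tilde y\|_N .\tag{11}$$

**Theorem 3.** *(i) The signals that are informative for all $z\in\mathcal Z$ form an open and dense subset of $\mathcal U$. This subset contains every signal in $\mathcal U$ that satisfies Assumption 1.*

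*(ii) The informative pairs form an open set. For the model of Corollary 1 with $\tau=0$ and a sensor that is algebraic also in its parameters, this set contains the motions of that corollary.*

*(iii) For each compact set of informative pairs, there are $C,\epsilon,N_0>0$ such that, if $N\ge N_0$ and $\|d_u\|_{L^1}\le\epsilon$, then*
$$\operatorname{dist}(\hat z,z)\le C\big(\|d_y\|_N+\|d_u\|_{L^1}\big).\tag{12}$$

*Proof.* See Appendix D. ∎

Neither exact roughness nor an exactly polynomial motion is therefore needed, and finitely many aiding samples suffice.

For a time-invariant sensor, (11) can be applied to the sliding window $[t-T,t]$. Suppose that the windows stay in a compact set of informative pairs, which is the persistency of excitation condition for this problem. The estimate is then exact for $t\ge T$ in the absence of noise, with no initial guess, and (12) holds uniformly in time. Observers of this kind are classical (Michalska and Mayne, 1995). What is new is that their observability hypothesis is proved rather than assumed.

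### 4.4 Observability Analysis

We fix the body frame by requiring $S_a$ to be upper triangular with a positive diagonal. Then $\lambda^{-1}Q=S_a^{-1}S_a'$ has the same form, which forces $Q=I_3$ and $\lambda>0$. It remains to solve the identity
$$h'(t,ER,\lambda Ev+\dot q,\lambda Ep+q)=h(t,R,v,p).\tag{13}$$
If $q$ is constant, then (3) gives $\lambda Ee_3=e_3$. In that case $\lambda=1$, $S'=S$, and $E$ is a rotation about the vertical.

The conclusions below hold under Assumption 1. For algebraic position sensors, they also hold in the setting of Corollary 1. The linearized identity is solved in the same way.

#### 4.4.1 Full Position Measurements

Let $h=p+R\ell$, with an unknown lever arm $\ell$. Then (13) gives $\lambda E=I_3$, $\ell'=\ell$ and $q=0$. The state, the biases, the calibration and the lever arm are globally observable without a magnetometer.

#### 4.4.2 Range Measurements

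For a range to a known anchor $p_i$, the identity $\|\lambda Ep+q(t)-p_i\|=\|p-p_i\|$ gives $\lambda=1$ and $q=p_i-Ep_i$. A single range therefore determines everything except a rotation about the vertical through the anchor. This rotation is removed by a second anchor that is not on the same vertical, or by a magnetometer $R^\top m_I$ with a nonvertical field $m_I$.

The second option settles the observability question in the single-range case left aside by Berkane et al. (2021), with both biases included. Unlike their anchor conditions, it requires an exciting motion.

#### 4.4.3 Bearing Measurements

For one fixed camera at $p_1$, (13) gives $(\lambda Ep+q-p_1)\times(p-p_1)=0$. Hence $E=I_3$ and $q=(1-\lambda)p_1$, and therefore $\lambda=1$. One bearing gives full observability.

For an onboard camera observing one unknown landmark $\ell$, the same argument gives $q=\ell'-\lambda E\ell$. The only ambiguities are a translation and a rotation about the vertical, for both the nonlinear and the linearized system.

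#### 4.4.4 Altitude and Unknown Fields

For $h=e_3^\top p$, one obtains $\lambda=1$, $Ee_3=e_3$, and a horizontal affine function $q$. An altimeter alone determines the tilt, the vertical velocity, all six biases and $S$.

Finally, let $h(p)$ be an unknown smooth scalar field, such as a magnetic intensity. Suppose that Assumption 2 holds and that the Hessian of $h$ is invertible at one point of the path. By Theorem 1, we may differentiate (13) along the trajectory. Differentiating twice in $p$ shows that the Hessian of $h'$ is invertible at the corresponding point. Differentiating once in $p$ and once in $t$ then gives $\dot q=0$ on an interval, so $q$ is constant. An unmapped scalar field thus leaves the same four ambiguities as a camera.

## 5 Conclusion

Under rough excitation, an uncalibrated IMU and any aiding sensor determine everything except the changes of frame that the sensor model permits. For polynomial motions and algebraic pose sensors, the corresponding property is decided by the linear equation (5). A study of a new sensor therefore reduces to solving (13).

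These results establish uniqueness and stability, but they do not estimate the constant in (12), which can be large for weak or short maneuvers. The observer (11) also requires a global minimization. We do not address the problem, noted by Berkane (2026), of adding bias estimation to the synchronous almost global observers.

## Appendix A. Proof of Theorem 1

For $\xi\in\mathfrak{se}(3)$, let $\xi^{(1)}$ be the vector field $\dot R=R[\xi_\omega]_\times$, $\dot v=R\xi_a$, $\dot p=0$ on the first factor of $\mathcal G\times\mathcal G$. Let $\xi^{(2)}$ be the same field on the second factor. Both maps preserve brackets. Let $D$ be the sum of $\partial_t$ and the drifts $v\cdot\partial_p+ge_3\cdot\partial_v$ of the two factors. Then
$$[D,\xi^{(1)}]=-(R\xi_a)\cdot\partial_p,\tag{14}$$
and similarly on the second factor. This formula is unchanged if gravity depends on $(t,p)$.

The two inputs satisfy $u'=Au+\beta(t)$, where $A=S'^{-1}S$ and $\beta=S'^{-1}(b-b')$. Define
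$$Y=D+\beta(t)^{(2)},\qquad Z_\xi=\xi^{(1)}+(A\xi)^{(2)}.$$
The curve $\sigma(t)=(t,X(t),X'(t))$ is $C^1$ and satisfies $\dot\sigma=Y+Z_{u(t)}$.

Call a vector field $U$ *admissible* on a time interval if, whenever a smooth function $F$ vanishes on an arc of $\sigma$ over an open subinterval, $UF$ also vanishes on that arc. Admissible fields are closed under sums, brackets and multiplication by smooth functions.

The fields $Y$ and $Z_\xi$ are admissible. Indeed, differentiating $F\circ\sigma=0$ gives $f_0+f^\top u=0$, where $f_0=YF\circ\sigma$ and $f_j=Z_{e_j}F\circ\sigma$ are $C^1$. Hence
$$f(s)^\top(u(t)-u(s))=f_0(s)-f_0(t)-(f(t)-f(s))^\top u(t)=O(|t-s|).$$
By Assumption 1, $f$ vanishes on a dense set. Thus $f=0$ and $f_0=0$.

**Step 1. If $\xi(t)$ is smooth and $\xi(t)^{(1)}$ or $\xi(t)^{(2)}$ is admissible, then $\xi=0$.**

Since $(A^{-1}\xi)^{(1)}=Z_{A^{-1}\xi}-\xi^{(2)}$, it is enough to treat the first case. Suppose that $\xi$ is nonzero on an interval. For constant $\eta$, the field $[Z_\eta,\xi^{(1)}]=[\eta,\xi]^{(1)}$ is admissible. After shrinking the interval, and bracketing with a translation if $\xi_\omega\not\equiv0$, we may assume that $\xi=(0,c(t))$ with $c(t)\ne0$.

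Bracketing with rotations produces the vectors $e_i\times c$ and $e_i\times(e_j\times c)$, which span $\mathbb R^3$. On a smaller interval, $(0,e)^{(1)}=(Re)\cdot\partial_v$ is therefore admissible for every constant $e$. By (14), its bracket with $Y$ is $-(Re)\cdot\partial_p$, which is admissible too. Applying these fields to $F=h(t,X)-h'(t,X')$ gives $\partial_{(v,p)}h=0$ on an arc. This contradicts Assumption 2.

**Step 2. The calibration.** The field
$$[Z_\xi,Z_\eta]-Z_{[\xi,\eta]}=\big([A\xi,A\eta]-A[\xi,\eta]\big)^{(2)}$$
is admissible. By Step 1, $A$ is an automorphism of $\mathfrak{se}(3)$. It preserves the radical $\{(0,a)\}$ and is block upper triangular, so $A=\mathrm{blockdiag}(A_1,A_2)$.

The block $A_1$ preserves cross products, so $A_1=Q^\top$ for a rotation $Q$. The identity $A_2(\omega\times a)=A_1\omega\times A_2a$ shows that $QA_2$ commutes with every $[\omega]_\times$. Hence $A_2=\lambda Q^\top$ and $A=\Lambda$.

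**Step 3. The biases.** For $\xi=(e,0)$, (14) gives $[Y,Z_\xi]=[\beta(t),(Q^\top e,0)]^{(2)}$. By Step 1, this bracket is zero for every $e$. Thus $\beta=0$, that is, $b'=b$.

**Step 4. The trajectory and the sensor.** We now have $u'=\Lambda u$. Choose $E$, $q(0)$ and $\dot q(0)$ so that $X'(0)=\Gamma_0X(0)$. Uniqueness of solutions gives $X'(t)=\Gamma_tX(t)$.

On functions of $(t,X)$ alone, the admissible fields $Y$, $Z_\xi$ and $[Y,Z_\xi]$ act as $D$, $\xi^{(1)}$ and the field (14). These span the tangent space of $\mathbb R\times\mathcal G$. Consequently, a smooth function of $(t,X)$ that vanishes on an arc vanishes there with all its derivatives. Applying this to $h'(t,\Gamma_tX)-h(t,X)$ proves (i).

The last spanning argument uses only Assumption 1, as one sees by taking $z'=z$. Applied to $\partial_{(v,p)}h$, it proves the statement made after Assumption 2.

**Step 5. The linearized system.** We have $\delta u=Au+\beta$, where now $A=-S^{-1}\delta S$ and $\beta=-S^{-1}\delta b$. On $\mathbb R\times T\mathcal G$, let $U^c$ be the variational lift of a field $U$. Let $U^v$ be its vertical lift, which moves $\delta X$ by $U$ and fixes $X$. These lifts satisfy
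$$[U_1^c,U_2^c]=[U_1,U_2]^c,\qquad [U_1^c,U_2^v]=[U_1,U_2]^v,\qquad [U_1^v,U_2^v]=0.$$
The curve $(t,X,\delta X)$ is driven by $Y=D^c+\beta(t)^v$ and $Z_\xi=\xi^c+(A\xi)^v$, which are admissible as before. The function $F=\partial_Xh\,\delta X+\delta h$ vanishes on this curve and satisfies $U^vF=Uh$. Step 1 therefore holds with $\xi^v$ in place of $\xi^{(1)}$. Next,
$$[Z_\xi,Z_\eta]-Z_{[\xi,\eta]}=\big([A\xi,\eta]+[\xi,A\eta]-A[\xi,\eta]\big)^v,$$
so $A$ is a derivation. It preserves the radical and is block upper triangular. As in Step 2, this gives $A=\mathrm{blockdiag}(-[n]_\times,\ \mu I_3-[n]_\times)$ for some constants $n$ and $\mu$. This is the variation of $\Lambda$ for $\delta Q=[n]_\times$ and $\delta\lambda=\mu$.

For $\xi=(e,0)$, we have $[Y,Z_\xi]=[\beta,\xi]^v$, so $\beta=0$. Matching the initial variation and repeating Step 4 proves (ii). ∎

## Appendix B. Proof of Theorem 2

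We first describe the algebraic relations satisfied by a trajectory. The group $H$ below plays the role of the differential Galois group.

**Lemma 2.** *Let $\mathcal K$ be one of the real algebraic matrix groups $\mathcal G$, $\mathcal G\times\mathcal G$ or $T\mathcal G$. Let $\chi(t)\in\mathcal K$ solve $\dot\chi=\chi\,\Xi(t)$, where $\Xi$ is polynomial. There is a connected Lie subgroup $H\subset\mathcal K$ such that $\mathcal V=\{(t,\gamma\chi(t)):t\in\mathbb R,\ \gamma\in H\}$ has the following properties.*

*(a) An algebraic function that vanishes on an arc of the graph of $\chi$ vanishes on $\mathcal V$ near that arc.*

*(b) If a polynomial $f$ on $\mathcal K$ is invariant under left multiplication by $H$, then $f(\chi(t))$ is a polynomial in $t$.*

*Proof.* Let $\mathcal W\subset\mathbb R\times\mathcal K$ be the real Zariski closure of the graph of $\chi$. By analyticity, it is also the Zariski closure of every arc of the graph. The ideal of $\mathcal W$ is stable under differentiation along the differential equation. Along any solution, a finite set of generators of this ideal therefore satisfies a homogeneous linear system. Hence a solution that meets $\mathcal W$ stays in $\mathcal W$.

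Suppose that $(t_0,\gamma\chi(t_0))\in\mathcal W$. Since $\gamma\chi$ is a solution, its graph lies in $\mathcal W$, and so $\gamma\mathcal W\subset\mathcal W$. The decreasing chain of algebraic sets $\gamma^k\mathcal W$ stabilizes, which gives $\gamma\mathcal W=\mathcal W$. It follows that $\mathcal W=\{(t,\gamma\chi(t)):t\in\mathbb R,\ \gamma\in\bar H\}$, where $\bar H$ is the stabilizer of $\mathcal W$, a closed subgroup. Let $H$ be its identity component. Then $\mathcal V$ is an analytic manifold and a connected component of $\mathcal W$, so it is semialgebraic.

For (a), take a small connected semialgebraic open neighborhood in $\mathcal V$ of a point of the arc. The zero set of the function in this neighborhood is semialgebraic and has Zariski closure $\mathcal W$. It therefore has full dimension, and hence nonempty interior in $\mathcal V$. By analyticity, it is the whole neighborhood.

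For (b), the graph of $f(\chi(t))$ is the image of $\mathcal V$ under $(t,f)$. This function is thus semialgebraic and satisfies a nonzero polynomial equation. It also extends to an entire function, because $\chi$ solves a linear equation with polynomial coefficients. The polynomial equation forces polynomial growth, and Liouville's theorem concludes the proof. ∎

We use the free-fall coordinates
$$\nu=v-gte_3,\qquad w=p-tv+\tfrac12gt^2e_3,\qquad\text{so that}\quad p=w+t\nu+\tfrac12gt^2e_3 .$$
They satisfy $\dot\nu=Ra$ and $\dot w=-tRa$. The curve $x=(R,\nu,w)\in\mathcal G$ therefore solves an equation of the form required in Lemma 2. So do the curves $(x,x')$ and $(x,\delta x)$. In each case, let $\mathfrak h$ be the Lie algebra of $H$, and let $\mathfrak h_1\subset\mathfrak g$ be its projection on the factor containing $x$.

**Step 1. Assumption 3 implies $\mathfrak h_1=\mathfrak g$.**

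Suppose that the rotational part of $\mathfrak h_1$ is a proper subalgebra of $\mathfrak{so}(3)$. It then annihilates a vector $e\neq0$. By Lemma 2(b), $n=R^\top e$ is a polynomial in $t$. It satisfies $\nabla n=0$, which contradicts Assumption 3.

The rotational part is thus $\mathfrak{so}(3)$, and (F1) gives $\mathfrak h_1\cap\mathfrak r=\mathbb R^3\otimes L$. Suppose that $L\ne\mathbb R^2$. Choose a nonzero form $s=c_0\nu-c_1w$ that vanishes on this space. The homomorphism $x\mapsto(R,s)$ maps $H$ onto a connected group of rigid motions with Lie algebra isomorphic to $\mathfrak{so}(3)$. This group is compact, so it fixes a point $s_0$. By Lemma 2(b), $n=R^\top(s-s_0)$ is a polynomial. It satisfies $\nabla n=R^\top\dot s=(c_0+c_1t)a$, again a contradiction.

In particular, $\mathcal V=\mathbb R\times\mathcal G$ for the curve $x$. By Lemma 2(a), the function $\partial_ph$ does not vanish identically on any arc.

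**Step 2. Comparison of two motions.** Consider the curve $(x,x')$. By Step 1, the set $\{\xi:(\xi,0)\in\mathfrak h\}$ is an ideal of $\mathfrak g$. If it is nonzero, (F1) shows that $H$ contains the maps
$$(\nu,w)\mapsto(\nu+l_1e,\ w+l_0e),\qquad e\in\mathbb R^3,$$
for some $(l_0,l_1)\ne0$, which fix $R$ and $x'$. These maps shift $p$ by $(l_0+l_1t)e$. Lemma 2(a), applied to $h-h'$, then gives $\partial_ph=0$ on an arc, which is impossible.

The second projection is therefore injective on $\mathfrak h$, while the first is surjective. By counting dimensions, both are bijective, and $\mathfrak h$ is the graph of an automorphism of $\mathfrak g$. By (F2),
$$H=\{(\gamma,\ \gamma_0\phi_B(\gamma)\gamma_0^{-1}):\gamma\in\mathcal G\}.$$
The polynomial map $\phi_B(x)^{-1}\gamma_0^{-1}x'$ is invariant under $H$. Along the curve, it is thus a polynomial $\kappa(t)\in\mathcal G$. The rotational part of $\kappa$ is a bounded polynomial, and hence a constant $Q$.

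It follows that $\mathcal V$ is the set $x'=\gamma_0\phi_B(x)\kappa(t)$, with $(t,x)$ arbitrary. Let $E$ be the rotational part of $\gamma_0$. In the original coordinates, we have on $\mathcal V$
$$R'=ERQ,\qquad p'=E\big(\alpha(t)v+\lambda(t)p+R\rho(t)\big)+q(t),$$
where $\rho$ and $q$ are polynomials and
$$\alpha(t)=B_{12}+(B_{11}-B_{22})t-B_{21}t^2,\qquad \lambda(t)=B_{22}+B_{21}t.\tag{15}$$

By Lemma 2(a), the equality $h(t,R,p)=h'(t,R',p')$ holds for all $(t,R,v,p)$ near the arc. Differentiating it in $v$ and in $p$ gives
$$\alpha\,\partial_{p'}h'=0,\qquad \partial_ph=\lambda\,\partial_{p'}h'\,E.$$
Hence $\alpha\,\partial_ph=0$, and so $\alpha=0$. By (15), $B=\lambda I_2$ for a constant $\lambda\neq0$. The polynomial $q$ is then $\frac12gt^2(I_3-\lambda E)e_3$ plus an affine function. Setting $r=\rho/\lambda$ gives (8) and the first two equations of (7). The other two follow by differentiating in time.

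If both sensors are position sensors, differentiate (8) in $R$. This gives $\partial_ph(t,p)\,[Rr(t)]_\times=0$ for all $R$ in an open set. Therefore $r(t)=0$ wherever $\partial_ph\neq0$, and the polynomial $r$ is zero. This proves (i).

**Step 3. The linearized system.** Consider the curve $(x,\delta x)$. The Lie algebra of $T\mathcal G$ is $\mathfrak g\ltimes\mathfrak g$, and $\{\xi:(0,\xi)\in\mathfrak h\}$ is an ideal of $\mathfrak g$. If it were nonzero, $H$ could shift $\delta p$ by $(l_0+l_1t)e$ while fixing $x$. Lemma 2(a), applied to $\partial_ph\,\delta p+\delta h$, excludes this.

Thus $\mathfrak h$ is the graph of a derivation. By (F2), $H=\{(\gamma,U(\gamma)):\gamma\in\mathcal G\}$, where
$$U(x)=\eta x-x\eta+\tfrac{d}{d\epsilon}\phi_{I_2+\epsilon B}(x)\big|_{\epsilon=0}$$
for some $\eta\in\mathfrak g$ and some $2\times2$ matrix $B$. Since $U(\gamma x)=U(\gamma)x+\gamma U(x)$, the map $x^{-1}(\delta x-U(x))$ is invariant under $H$. It is therefore a polynomial in $t$ along the curve. Let $\theta$ be the rotational part of $\eta$. On $\mathcal V$, we obtain
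$$\delta R=[\theta]_\times R+R[n(t)]_\times,\qquad \delta p=\theta\times p+\alpha(t)v+\lambda(t)p+R\rho(t)+\delta q(t),$$
with polynomials $n,\rho,\delta q$, and with $\alpha,\lambda$ given by (15).

The identity $\partial_ph\,\delta p+\delta h=0$ holds near the arc. Differentiating it in $v$ gives $\alpha=0$, so $B=\mu I_2$. Differentiating it in $R$ gives $\rho=0$, as in Step 2. The polynomial $\delta q$ is then $-\frac12gt^2(\theta\times e_3+\mu e_3)$ plus an affine function. Differentiating $\delta R$ once and $\delta p$ twice in time gives the rest of (9). This proves (ii).

**Step 4. Necessity.** Suppose that (5) has a nonzero solution. We write $\bar p$ for $p-\frac12gt^2e_3$ plus an affine function of $t$, to be chosen, so that $\ddot{\bar p}=Ra$.

*Case $c_0=c_1=0$.* Here $\|n\|$ is constant, so $n$ is constant, $\omega$ is parallel to $n$, and $e=Rn$ is constant. Take $h=h'=e^\top p$, $X'(0)=X(0)$, $a'=a$ and $\omega'=\omega+kn$. The outputs agree for every $k\in\mathbb R$. For large $k$, we have $\|\omega'\|\not\equiv\|\omega\|$, so (7) fails.

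*Case $c_1=0$, $c_0\neq0$.* After scaling $n$, we may take $\dot{\bar p}=Rn$. Then $R'=R$ and $p'=t\bar p+\frac12gt^2e_3$ define a polynomial motion, with $a'=2n+ta$. The sensors $h=t\bar p$ and $h'=p'-\frac12gt^2e_3$ give the same output. Differentiating (8) in $p$ would give $\lambda E=tI_3$ on an interval, which is impossible.

*Case $c_1\ne0$.* Let $s=t+c_0/c_1$. After scaling $n$, we have $\nabla n=sa$, and we may take $s\dot{\bar p}-\bar p=Rn$. Let $r$ be the value of $n$ at $s=0$, and let $P=\bar p+Rr$. Then
$$s\dot P-P=Rn_1,\qquad n_1=n-r+s\,\omega\times r,\qquad R\nabla n_1=s\ddot P .$$
Thus $n_1$ and $\dot n_1$ vanish at $s=0$, and $n_1=s^2n_2$ for a polynomial $n_2$. It follows that $P/s$ is analytic, with derivative $Rn_2$. Hence $R'=R$ and $p'=P/s+\frac12gt^2e_3$ define a polynomial motion. The sensors $h=\bar p+Rr$ and $h'=s(p'-\frac12gt^2e_3)$ give the same output. Now (8) would give $s\lambda E=I_3$ on an interval, which is again impossible. This proves (iii). ∎

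## Appendix C. Proof of Corollary 1

The second configuration has the input $u'=u+\beta$ with $\beta$ constant. Assumption 3 is invariant under time shifts, so Theorem 2(i) applies to the two delayed motions. It gives
$$\omega(t-\tau')+\beta_\omega=Q^\top\omega(t-\tau),\qquad a(t-\tau')+\beta_a=\lambda Q^\top a(t-\tau).$$
The coefficients of $\omega$ span $\mathbb R^3$. Hence $\|\dot\omega\|^2$ is a nonconstant polynomial, and the values of $\dot\omega$ span at least a plane.

The first equation shows that $\|\dot\omega\|^2$ is invariant under the shift by $\tau-\tau'$, so $\tau'=\tau$. It then shows that $Q$ fixes a plane, so $Q=I_3$ and $\beta_\omega=0$. Since $a$ is not constant, the second equation gives $\lambda=1$ and $\beta_a=0$.

For a variation, (9) shows that $\nabla n$ is constant. By (6), $\deg n\le1$, so $\omega\times n$ is a constant vector. This vector is orthogonal to every $\omega(t)$ and is therefore zero. If $n\ne0$, then $\omega$ is parallel to $n$ and stays in a plane, which is excluded. Thus $n=0$. The constant $\delta a=\mu a$ then forces $\mu=0$, and the variation is trivial.

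We next check Assumption 3 for (10). By (6), a solution of (5) has $\deg n\le3$. The second component of (5) is
$$\dot n_2+k_3t^2n_1-k_1n_3=0,$$
which gives $\deg n_1\le1$. Write $n=\varphi\,\omega+(0,\rho_2,\rho_3)$, where $\varphi=n_1/k_1$ is affine. The first component becomes
$$k_1\dot\varphi+t(k_2\rho_3-k_3t\rho_2)=0.$$
Hence $\varphi$ is constant and $k_2\rho_3=k_3t\rho_2$. The second component now reads
$$k_2\varphi+\dot\rho_2=(k_1k_3/k_2)\,t\rho_2 .$$
Comparing degrees gives $\rho_2=0$ and $\varphi=0$. Thus $n=0$, and then $c_0=c_1=0$. The other two hypotheses are immediate for (10).

Finally, for motions of degree at most $d$, all three hypotheses are full-rank conditions on matrices that depend linearly on the coefficients. They hold for (10), so they hold outside a proper algebraic subset. ∎

## Appendix D. Proof of Theorem 3

By Grönwall's inequality, $y_z(u^y)$ and $\partial_zy_z(u^y)$ depend continuously on $(u^y,z)$ in the uniform norm on $[0,T]$. Moreover, $y_z$ is locally Lipschitz in $u^y$ for the $L^1$ norm. The set $\mathcal U$ is open because $\mathcal Z$ is compact.

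Let $(u^y,z)$ be informative. We claim that there are $C_0$, $N_0$ and a neighborhood of this pair on which
$$\operatorname{dist}(\bar z,z')\le C_0\|y_{\bar z}(\bar u)-y_{z'}(\bar u)\|_N\qquad\text{for all }z'\in\mathcal Z,\ N\ge N_0.\tag{16}$$
Otherwise, there are $(u_k,z_k)\to(u^y,z)$, $z'_k\neq z_k$ and $N_k\to\infty$ such that
$$\|y_{z_k}(u_k)-y_{z_k'}(u_k)\|_{N_k}\big/\operatorname{dist}(z_k,z'_k)\to0 .$$
Along a subsequence, $z'_k$ converges. Its limit has the same output as $z$ and therefore equals $z$. In a chart, a further subsequence of $(z_k-z_k')/\|z_k-z_k'\|$ converges to a unit vector $\zeta$. The corresponding difference quotients of the outputs converge uniformly to $\partial_zy_z(u^y)\zeta$. This continuous function has zero mean square, which contradicts the injectivity of $\partial_zy_z(u^y)$. The claim follows.

By (16) and the continuity of $\partial_zy_z$, the informative pairs form an open set. Together with Corollary 1, this proves (ii). Since $\mathcal Z$ is compact, the signals that are informative for all $z$ also form an open set. It contains the rough signals by Theorem 1, and these are dense by Lemma 1. This proves (i).

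For (iii), cover the compact set by finitely many neighborhoods on which (16) holds. For small $\|d_u\|_{L^1}$, (16) and the minimality of $\hat z$ give
$$\operatorname{dist}(\hat z,z)\le C_0\|y_{\hat z}(\tilde u)-y_z(\tilde u)\|_N\le2C_0\|y_z(\tilde u)-\tilde y\|_N\le2C_0\big(L_0\|d_u\|_{L^1}+\|d_y\|_N\big),$$
where $L_0$ is a Lipschitz constant of $y_z$ with respect to the IMU signal. This proves (12). ∎
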